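\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\Kv}{\K_{\mathrm v}}
\newcommand{\Kc}{\K_{\mathrm c}}
\newcommand{\Cyl}{\mathsf{Cyl}(\K)}
\newcommand{\Alg}[1]{\mathsf{Alg}_{\mathrm{#1}}(T)}
\newcommand{\hc}{\odot}
\newcommand{\of}{\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rar}{\Rightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\brar}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\rightarrow$\cr}}}

\title{Algebraic Kan extensions via cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

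\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Koudenburg's theorem on lifting ordinary and pointwise Kan extensions to the algebras of a normal oplax double monad $T$. Horizontal $T$-morphisms are the lax algebras of an induced $2$-monad on the $2$-category of cylinders, and a cylinder into a Kan cell is determined by one of its two ends. It follows that the coherence axioms pass from a morphism to its Kan extension without being computed. One argument covers lax and colax morphisms, and the case of pseudo morphisms reduces to the two-out-of-three property of bijections.
\end{abstract}

\section{Introduction}

Let $j\colon A \to B$ and $d\colon A \to M$ be symmetric monoidal functors, and suppose that the functor underlying $d$ has a left Kan extension along $j$. Many free constructions in algebra, such as those of operads in \cite{Getzler}, depend on this extension being symmetric monoidal again, and on its remaining universal among symmetric monoidal functors. Two things matter here: whether the tensor product of $M$ respects the extension, and whether the monoidal structure of $j$ satisfies an exactness condition.

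Melli\`es and Tabareau \cite{MT} studied this question for general algebraic structures, using proarrow equipments. Koudenburg's main result in \cite{Kou15}, Theorem~5.7 there, treats it for a double monad $T$ on an arbitrary double category $\K$. We give a short proof of that result in its full generality, which is stated as Theorem~\ref{main} below. The case relevant to the example is the following. In it $\Alg w$ is the double category of $T$-algebras with colax, lax or pseudo morphisms, for $\mathrm w = \mathrm c$, $\mathrm l$ or $\mathrm{ps}$ respectively.

\begin{theorem}[Koudenburg; a case of the horizontal dual of Theorem~\ref{main}]\label{dual}
Suppose that the normal pseudo double monad $T$ is pointwise left exact. Take morphisms $J\colon A \brar B$ and $d\colon A \to M$ of $\Alg w$ between pseudo algebras, and let $l$ be a pointwise left Kan extension of $d$ along $J$ in $\K$. Write \textup{(p)} for the statement that $l$ is preserved by the algebraic structure of $M$, \textup{(e)} for pointwise left $d$-exactness of the structure cell of $J$, and \textup{(l)} for the statement that $l$ lifts to $\Alg w$. Then \textup{(l)} follows from \textup{(e)} when $\mathrm w = \mathrm c$, and from \textup{(p)} when $\mathrm w = \mathrm l$. When $\mathrm w = \mathrm{ps}$, each of the three statements follows from the other two.
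\end{theorem}

The work in such a theorem lies in coherence. A universal property provides a candidate structure cell for the extension, which must then be shown to be associative and unital. In \cite{Kou15} this is done for colax morphisms by chains of six and five identities of pasting diagrams. A third chain gives the universal property of the lift, and three further computations are outlined for lax morphisms.

Our proof has no associativity or unit computation. We regard the cell $\eps$ that defines a right Kan extension $r$ of $d$ as a \emph{morphism between algebras}, in a $2$-category whose $2$-cells are `cylinders'. Each coherence axiom for $\eps$ is then an equation between cylinders, whose right end is the axiom for $d$ and whose left end is the axiom for $r$. A cylinder into a Kan cell is determined by its right end, so the first axiom implies the second. Only the targets of the axioms matter in this argument, which is why it applies equally to lax and colax morphisms.

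Several ingredients come from earlier work. The choice of structure cell, and the cancellation that gives the universal property of the lift, are those of \cite{Kou15}. Cylinders go back to B\'enabou \cite{Benabou} and Verity \cite{Verity}. For strict double categories their $2$-category is the one denoted $\mathcal V\mathbb A$ in Section~2 of \cite{MSV}, where the construction is credited to clingman. Obtaining structure from the existence half of a universal property, and axioms from the uniqueness half, is the pattern of the classical proofs that forgetful functors create limits; see Theorem~4.7 of \cite{Forsman} for a recent general form. Later versions of the lifting theorem include Weber's, for $2$-categories with comma objects \cite[Theorem~2.4.4]{Weber}, and Koudenburg's, for augmented virtual double categories \cite[Section~7.2]{KouDD}. To our knowledge, the use of algebras in the $2$-category of cylinders to prove the theorem is new.

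In \S\ref{sec:cyl} we fix notation for double categories and relate Kan extensions to cylinders. In \S\ref{sec:alg} we recall the definition of $\Alg w$ and restate it in terms of cylinders. The theorem is proved in \S\ref{sec:lift}. From \cite{Kou15} we take only the definitions needed to state it.

\section{Kan extensions and cylinders}\label{sec:cyl}

\subsection*{Double categories.}
We use the notation of \cite{Kou15}. A double category $\K$ has a category $\Kv$ of objects and vertical morphisms, and a category $\Kc$ of horizontal morphisms and cells. Composition in both is written $\of$. The functors $L, R\colon \Kc \to \Kv$ give the left and right sides of a cell $\phi\colon J \Rar K$:
\[
\begin{tikzcd}
A \arrow[r, "J", "\shortmid" marking] \arrow[d, "L\phi"'] \arrow[dr, phantom, "\Downarrow\phi"] & B \arrow[d, "R\phi"] \\
C \arrow[r, "K"', "\shortmid" marking] & D.
\end{tikzcd}
\]
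Horizontal composition $\hc$ is written from left to right, and its units are given by a functor $1\colon \Kv \to \Kc$. As usual we suppress its coherent associators and unitors, so that $1_{L\phi} \hc \phi = \phi = \phi \hc 1_{R\phi}$. Functoriality of $\hc$ gives the interchange law
\[
(\psi \hc \psi') \of (\phi \hc \phi') = (\psi \of \phi) \hc (\psi' \of \phi').
\]

A cell is \emph{horizontal} if both of its sides are identities. A cell $\alpha\colon 1_A \Rar 1_C$ is \emph{vertical}, and is also written $\alpha\colon L\alpha \Rar R\alpha$. Vertical cells make $\Kv$ into a $2$-category $V(\K)$. In it $\alpha\colon f \Rar g$ and $\beta\colon g \Rar h$ compose to $\alpha \hc \beta$, and the whiskerings of $\alpha$ are the cells $1_k \of \alpha \of 1_j$. Invertibility of a vertical cell always refers to $V(\K)$.

\subsection*{Kan cells.}
Everything below has an \emph{ordinary} and a \emph{pointwise} reading, and we fix one of them throughout. In the ordinary reading, the only \emph{test morphism} for an object $A$ is $1_A$. In the pointwise reading, every $H\colon C \brar A$ is a test morphism for $A$. Given $H\colon C \brar A$ and $f\colon A \to M$, we write $[H, f]$ for the collection of all cells $\psi\colon H \Rar 1_M$ with $R\psi = f$.

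\begin{definition}[\cite{GP08, Kou14}]\label{def:Kan}
Let $J\colon A \brar B$. A cell $\eps\colon J \Rar 1_M$, with sides $r = L\eps$ and $d = R\eps$, is \emph{Kan} if
\[
{-} \hc \eps\colon [H, r] \to [H \hc J, d]
\]
is a bijection for every test morphism $H$ for $A$. We then call $r$ the (pointwise) \emph{right Kan extension} of $d$ along $J$. A cell $\chi\colon J' \Rar J$ is (pointwise) \emph{right $d$-exact} if $\eps \of \chi$ is Kan for every Kan cell $\eps \in [J, d]$. It is (pointwise) \emph{right exact} if this holds for all $d$.
\end{definition}

\subsection*{Cylinders.}

\begin{definition}
Let $\phi, \psi\colon J \Rar K$ be cells. A \emph{cylinder} $(\alpha, \beta)\colon \phi \to \psi$ consists of vertical cells $\alpha\colon L\phi \Rar L\psi$ and $\beta\colon R\phi \Rar R\psi$, its \emph{left} and \emph{right ends}, such that
\begin{equation}\label{cyl}
\alpha \hc \psi = \phi \hc \beta.
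\end{equation}
\end{definition}

\begin{lemma}\label{2cat}
Cylinders make $\Kc$ into a $2$-category $\Cyl$, in such a way that taking ends extends $L$ and $R$ to $2$-functors $\Cyl \to V(\K)$.
\end{lemma}
\begin{proof}
The pair $(1_{L\phi}, 1_{R\phi})$ is a cylinder $\phi \to \phi$. Cylinders $(\alpha, \beta)\colon \phi \to \psi$ and $(\alpha', \beta')\colon \psi \to \chi$ compose endwise, because
\[
\alpha \hc \alpha' \hc \chi = \alpha \hc \psi \hc \beta' = \phi \hc \beta \hc \beta'.
\]
They can also be whiskered endwise: applying $\tau \of {-} \of \sigma$ to \eqref{cyl} and using interchange gives
\[
(1_{L\tau} \of \alpha \of 1_{L\sigma}) \hc (\tau \of \psi \of \sigma) = (\tau \of \phi \of \sigma) \hc (1_{R\tau} \of \beta \of 1_{R\sigma}).
\]
The $2$-category axioms hold because they hold at each end.
\end{proof}

\begin{lemma}\label{Kan}
Let $J\colon A \brar B$ and let $\phi, \gamma\colon J \Rar 1_M$ be cells.
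\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\gamma$ is Kan, then each vertical cell $\beta\colon R\phi \Rar R\gamma$ is the right end of exactly one cylinder $\phi \to \gamma$.
\item Let $(\alpha, \beta)\colon \phi \to \gamma$ be a cylinder with $\beta$ invertible. Then each of the statements `$\phi$ is Kan', `$\gamma$ is Kan' and `$\alpha$ is invertible' follows from the other two.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the equation $\alpha \hc \gamma = \phi \hc \beta$ has a unique solution $\alpha$, by Definition~\ref{def:Kan} with $H = 1_A$. For (ii), the same equation makes the square
\[
\begin{tikzcd}[column sep=large]
{[H, L\phi]} \arrow[r, "{-} \hc \phi"] \arrow[d, "{-} \hc \alpha"'] & {[H \hc J, R\phi]} \arrow[d, "{-} \hc \beta"] \\
{[H, L\gamma]} \arrow[r, "{-} \hc \gamma"'] & {[H \hc J, R\gamma]}
\end{tikzcd}
\]
commute. The right map is bijective, so if two of the remaining maps are bijective then so is the third. Finally, the left map is bijective for all test morphisms $H$ if and only if $\alpha$ is invertible; for `only if', take $H = 1_A$ and use the Yoneda lemma in the category $V(\K)(A, M)$.
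\end{proof}

\begin{example}
In the double category of profunctors, let $J\colon 1 \brar B$ be constant at a singleton. A cell $J \Rar 1_M$ is a cone over a diagram $B \to M$, and it is Kan when it is a limit cone. Part (i) then says that a transformation of diagrams induces a unique compatible map from the vertex of a cone to the limit.
\end{example}

\section{Algebras in the \texorpdfstring{$2$}{2}-category of cylinders}\label{sec:alg}

\subsection*{Algebras of a $2$-monad.}
Let $(T, \mu, \eta)$ be a strict $2$-monad on any $2$-category. We use juxtaposition for composition of morphisms and for whiskering, and $\cdot$ for composition of $2$-cells, from right to left. Following \cite{Street}, a \emph{lax algebra} is an object $X$ with a morphism $x\colon TX \to X$ and $2$-cells $\bar x\colon x\,Tx \Rar x\mu_X$ and $\hat x\colon \id_X \Rar x\eta_X$ such that
\begin{equation}\label{algebra}
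\bar x\,\mu_{TX} \cdot \bar x\,T^2x = \bar x\,T\mu_X \cdot x\,T\bar x, \qquad
\bar x\,\eta_{TX} \cdot \hat x\,x = \id_x = \bar x\,T\eta_X \cdot x\,T\hat x.
\end{equation}
It is a \emph{pseudo algebra} if $\bar x$ and $\hat x$ are invertible. We always name the structure of an algebra by the corresponding lower case letter.

A morphism $f\colon X \to Y$ between the objects underlying two lax algebras is made into a \emph{lax morphism} by a structure cell $\bar f\colon y\,Tf \Rar fx$ satisfying
\begin{equation}\label{lax}
f\bar x \cdot \bar f\,Tx \cdot y\,T\bar f = \bar f\mu_X \cdot \bar y\,T^2f, \qquad
f\hat x = \bar f\eta_X \cdot \hat y f.
\end{equation}
It is a \emph{pseudo morphism} if in addition $\bar f$ is invertible. It is made into a \emph{colax morphism} by a structure cell $\bar f\colon fx \Rar y\,Tf$ satisfying
\begin{equation}\label{colax}
\bar y\,T^2f \cdot y\,T\bar f \cdot \bar f\,Tx = \bar f\mu_X \cdot f\bar x, \qquad
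\hat y f = \bar f\eta_X \cdot f\hat x.
\end{equation}
The feature of these axioms that we need can be read off from their right-hand sides.
\begin{enumerate}[label=$(\ast)$]
\item \emph{If $q$ is the target of $\bar f$, then each axiom in \eqref{lax} and \eqref{colax} equates two parallel $2$-cells with target $q\mu_X$ or $q\eta_X$.}
\end{enumerate}

\subsection*{Double monads.}
A \emph{normal oplax double functor} $T\colon \K \to \K$ consists of endofunctors of $\Kv$ and $\Kc$ that commute with $L$, $R$ and $1$, together with natural horizontal cells $T_\hc\colon T(H \hc J) \Rar TH \hc TJ$ subject to associativity and unit axioms. It is \emph{pseudo} if these cells are invertible. With unitors suppressed, the unit axioms say that $T_\hc$ is an identity whenever $H$ or $J$ is a horizontal unit. Naturality of $T_\hc$ therefore gives
\begin{align}
T(\phi \hc \psi) &= T\phi \hc T\psi && \text{if $\phi$ or $\psi$ is vertical,} \label{T1}\\
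T(\phi \hc \psi) &= (T\phi \hc T\psi) \of T_\hc && \text{if $\phi\colon H \Rar 1_M$ and $\psi\colon J \Rar 1_M$.} \label{T2}
\end{align}

A \emph{normal oplax double monad} is such a $T$ with monad structures $(\mu, \eta)$ on both endofunctors, which are preserved by $L$, $R$ and $1$ and are compatible with $T_\hc$. By \eqref{T1} and the naturality of $\mu$ and $\eta$ on $\Kc$, it restricts to a strict $2$-monad on $V(\K)$. \emph{Lax $T$-algebras}, and the vertical morphisms between them, are those of this $2$-monad. We say that $T$ is (pointwise) \emph{right exact} if all cells $\mu_J$ and $\eta_J$ are so.

\subsection*{Horizontal $T$-morphisms as algebras.}
The next notions are due to Grandis and Par\'e \cite{GP04} for strict algebras, and to \cite{Kou15} in general.

\begin{definition}
Let $A$ and $B$ be lax $T$-algebras. A \emph{horizontal $T$-morphism} is a morphism $J\colon A \brar B$ with a cell $\bar J\colon TJ \Rar J$, whose sides are $a$ and $b$, such that
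\begin{equation}\label{horizontal}
\bar a \hc (\bar J \of \mu_J) = (\bar J \of T\bar J) \hc \bar b, \qquad
\hat a \hc (\bar J \of \eta_J) = \id_J \hc \hat b.
\end{equation}
Fix $\mathrm w \in \{\mathrm c, \mathrm l, \mathrm{ps}\}$, and let `$\mathrm w$-morphism' mean colax, lax or pseudo morphism accordingly. For any cell $\phi\colon J \Rar K$ of $\K$ between horizontal $T$-morphisms, put
\[
(\phi^-, \phi^+) =
\begin{cases}
(\phi \of \bar J,\ \bar K \of T\phi) & \text{if $\mathrm w = \mathrm c$,}\\
(\bar K \of T\phi,\ \phi \of \bar J) & \text{if $\mathrm w = \mathrm l$ or $\mathrm w = \mathrm{ps}$.}
\end{cases}
\]
If $f = L\phi$ and $g = R\phi$ are $\mathrm w$-morphisms, then $\phi$ is a \emph{$T$-cell} when
\begin{equation}\label{Tcell}
\bar f \hc \phi^+ = \phi^- \hc \bar g,
\end{equation}
that is, when $(\bar f, \bar g)$ is a cylinder $\phi^- \to \phi^+$.

The double category $\Alg w$ consists of lax $T$-algebras, $\mathrm w$-morphisms, horizontal $T$-morphisms and $T$-cells. Its cells compose as in $\K$. The structure cell of a horizontal unit $1_M$ is $1_m$, and that of a composite $H \hc J$ is $(\bar H \hc \bar J) \of T_\hc$.
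\end{definition}

\begin{lemma}\label{dictionary}
The monad $T$ on $\Kc$ extends to a strict $2$-monad on $\Cyl$, such that the $2$-functors $L$ and $R$ commute with $T$, $\mu$ and $\eta$. Horizontal $T$-morphisms $A \brar B$ are exactly the lax algebras in $\Cyl$ that $L$ and $R$ send to $A$ and $B$.
\end{lemma}
\begin{proof}
By \eqref{T1}, applying $T$ to \eqref{cyl} shows that $T(\alpha, \beta) = (T\alpha, T\beta)$ is a cylinder $T\phi \to T\psi$. The equations \eqref{horizontal} say that
\[
(\bar a, \bar b)\colon \bar J \of T\bar J \to \bar J \of \mu_J
\qquad\text{and}\qquad
(\hat a, \hat b)\colon \id_J \to \bar J \of \eta_J
\]
are cylinders. What remains is the $2$-functoriality of $T$, the $2$-naturality of $\mu$ and $\eta$, and \eqref{algebra}. These are equations between parallel cylinders, and they hold because they hold at each end.
\end{proof}

\section{Lifting Kan extensions}\label{sec:lift}

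\begin{definition}
Let $J\colon A \brar B$ and $d\colon B \to M$ be morphisms of $\Alg w$, and let $\eps$ range over the Kan cells of $\K$ in $[J, d]$. The algebraic structure of $M$ \emph{preserves} the right Kan extension of $d$ along $J$ if each $1_m \of T\eps$ is Kan. A \emph{lift} of $\eps$ is a cell $J \Rar 1_M$ of $\Alg w$ with right side $d$ and underlying cell $\eps$. The extension \emph{lifts to $\Alg w$} if each $\eps$ has exactly one lift, and this lift is Kan in $\Alg w$.
\end{definition}

\begin{theorem}[Koudenburg {\cite[Theorem~5.7]{Kou15}}]\label{main}
Suppose that the normal oplax double monad $T$ on $\K$ is right exact. For morphisms $J\colon A \brar B$ and $d\colon B \to M$ of $\Alg w$, between arbitrary lax $T$-algebras, consider the statements
\begin{enumerate}
\item[\textup{(p)}] the right Kan extension of $d$ along $J$ is preserved by the algebraic structure of $M$;
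\item[\textup{(e)}] $\bar J$ is right $d$-exact;
\item[\textup{(l)}] the right Kan extension of $d$ along $J$ lifts to $\Alg w$.
\end{enumerate}
They are related as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\mathrm w = \mathrm c$, \textup{(p)} implies \textup{(l)}.
\item For $\mathrm w = \mathrm l$, \textup{(e)} implies \textup{(l)}.
\item For $\mathrm w = \mathrm{ps}$, each of \textup{(p)}, \textup{(e)} and \textup{(l)} follows from the other two.
\end{enumerate}
If $T$ is a normal pseudo double monad, the same holds with all Kan extensions and all exactness conditions read pointwise.
\end{theorem}

\begin{remark}
Reversing the horizontal direction of $\K$ exchanges right with left Kan extensions. It also reverses the $2$-cells of $V(\K)$, so it exchanges lax with colax morphisms. Pseudo algebras, and horizontal $T$-morphisms between them, are retained after inverting the cells $\bar x$ and $\hat x$. This gives Theorem~\ref{dual}.
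\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Each of (p), (e) and (l) asserts a property of every Kan cell $\eps \in [J, d]$, so we may fix one such cell. Put $r = L\eps$. In the first two steps we let $\mathrm w$ be $\mathrm c$ or $\mathrm l$, and assume that $\eps^+$ is Kan.

\medskip\noindent
\emph{Step 1: $\eps$ has exactly one lift.}
A lift amounts to a cylinder $\bar\eps = (\bar r, \bar d)\colon \eps^- \to \eps^+$ whose left end $\bar r$ satisfies the axioms of a $\mathrm w$-morphism. By Lemma~\ref{Kan}(i) there is exactly one cylinder $\bar\eps\colon \eps^- \to \eps^+$ with right end $\bar d$, so only the axioms are in question.

By Lemma~\ref{dictionary}, $J$ and $1_M$ are lax algebras in $\Cyl$, and $\bar\eps$ has the source and target of a structure cell for the morphism $\eps$ between them. Consider either $\mathrm w$-morphism axiom for $(\eps, \bar\eps)$. By $(\ast)$ it equates two parallel cylinders with target $\eps^+ \of \mu_J$ or $\eps^+ \of \eta_J$, and this target is Kan because $T$ is right exact. The image of the axiom under $R$ is the same axiom for $(d, \bar d)$, which holds. So the two cylinders have the same right end, and they are equal by Lemma~\ref{Kan}(i). Applying $L$ gives the axiom for $(r, \bar r)$.

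\medskip\noindent
\emph{Step 2: the lift is Kan.}
Let $H\colon C \brar A$ be a test morphism in $\Alg w$, let $s\colon C \to M$ be a $\mathrm w$-morphism, and let $\psi\colon H \Rar 1_M$ be a cell of $\K$ with sides $s$ and $r$. Since $\eps$ is Kan in $\K$, it suffices to show that $\psi \hc \eps$ is a $T$-cell if and only if $\psi$ is. By interchange, \eqref{T2} and the definition of the structure cell of $H \hc J$,
\[
(\psi \hc \eps)^\pm = (\psi^\pm \hc \eps^\pm) \of T_\hc.
\]
The horizontal cell $T_\hc$ here is invertible: in the ordinary reading $H = 1_A$, and in the pointwise reading $T$ is pseudo. Hence \eqref{Tcell} for $\psi \hc \eps$ is equivalent to
\[
\bar s \hc \psi^+ \hc \eps^+ = \psi^- \hc \eps^- \hc \bar d.
\]
The right-hand side equals $\psi^- \hc \bar r \hc \eps^+$, as $\bar\eps$ is a cylinder. Since $\eps^+$ is Kan and $TH$ is a test morphism for $TA$, the equation is equivalent to $\bar s \hc \psi^+ = \psi^- \hc \bar r$. This is \eqref{Tcell} for $\psi$.

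\medskip\noindent
\emph{Parts \textup{(a)} and \textup{(b)}.}
We have $\eps^+ = 1_m \of T\eps$ for $\mathrm w = \mathrm c$, and $\eps^+ = \eps \of \bar J$ for $\mathrm w = \mathrm l$. So the assumption of Steps~1 and~2 is (p) in the first case and (e) in the second.

\medskip\noindent
\emph{Part \textup{(c)}.}
Now $\bar d$ is invertible, (p) says that $\eps^-$ is Kan, and (e) says that $\eps^+$ is Kan. If (l) holds, there is a cylinder $(\bar r, \bar d)\colon \eps^- \to \eps^+$ with both ends invertible, so (p) and (e) are equivalent by Lemma~\ref{Kan}(ii). If (p) and (e) hold, Step~1 gives a unique lift of $\eps$ to $\Alg l$, and its $\bar r$ is invertible by Lemma~\ref{Kan}(ii). It is therefore the unique lift to $\Alg{ps}$. Step~2, applied to pseudo morphisms $s$, shows that it is Kan there.
\end{proof}

\end{document}
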